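\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zcl}[1]{\overline{#1}}
\newcommand{\Gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Polynomial Invariants for Affine Programs by Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hrushovski, Ouaknine, Pouly, and Worrell that the Zariski closure of the semigroup generated by a constructible set of matrices is computable, and hence that so are the strongest polynomial invariants of an affine program. The algorithm is a single loop, which adjoins the powers of one product of generators at a time until the result is closed under multiplication. It terminates because of a Ramsey argument that treats all ranks at once. The case of groups is proved along the way.
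\end{abstract}

\section{Introduction}

\paragraph{Polynomial Invariants}
An affine program branches nondeterministically and updates its variables by affine maps. Karr~\cite{Karr} showed how to find all affine equations that hold at each location of such a program, and M\"uller-Olm and Seidl~\cite{MOS} did the same for polynomial equations up to a prescribed degree. Hrushovski, Ouaknine, Pouly, and Worrell~\cite{HOPW18,HOPW23} removed the restriction on the degree. Their main theorem states that, given a constructible set $A\subseteq M_n(\Cx)$, one can compute the Zariski closure $\Zcl{\Gen A}$ of the semigroup generated by $A$.

The proof in~\cite{HOPW18} starts from the algorithm of Derksen, Jeandel, and Koiran~\cite{DJK} for finitely generated groups, which depends on Schur's theorem on periodic linear groups. It extends that algorithm to constructible sets of invertible matrices. For matrices of a fixed rank it then builds an infinite graph on pairs of subspaces, proves three bounds on this graph by exterior algebra, and adjoins pseudo-inverses to its strongly connected components. An induction on rank completes the argument.

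\paragraph{Main Contribution}
We prove the same theorem, for arbitrary constructible sets, without any of these steps. The algorithm is an instance of loop acceleration~\cite{BFLS}. It keeps a closed subset $X$ of the monoid closure, and repeatedly multiplies $X$ by itself and by the powers of the next product of generators. It stops when $XX\subseteq X$. Partial correctness is immediate. Ranks and groups appear only in the proof of termination, where nothing has to be computed. That proof has three steps.
\begin{enumerate}
\item A semigroup of invertible matrices over a suitable field has a dense subset that is a finite product of cyclic monoids, whether or not it is finitely generated (Proposition~\ref{prop:group}).
\item If $x$, $y$, and $xwy$ have the same rank as an element $e$ of the semigroup, and $x,y$ are in general position with respect to $e$, then $w$ can be replaced by one matrix drawn from a group attached to $e$ (Proposition~\ref{prop:local}).
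\item Finitely many elements $e$ suffice to make such a replacement in every long product (Proposition~\ref{prop:ramsey}).
\end{enumerate}
Apart from textbook material, the proof uses one outside result: multiplicative relations among algebraic numbers are computable~\cite{Masser}. The earlier proof uses this too, through~\cite{DJK}. It is equivalent to the special case of the theorem in which $A$ is a single invertible diagonal matrix.

\paragraph{Matrix Semigroups and Automata}
For groups, Nosan et al.~\cite{Nosan} obtain degree bounds and a chain condition over a fixed number field, and de Graaf~\cite{deGraaf} gives an algorithm based on Lie algebras. For semigroups, Bell and Smertnig~\cite{BS} adapt the rank induction of~\cite{HOPW18} to the linear Zariski topology. Ait El Manssour et al.~\cite{VASS} use exterior algebra to construct factorisation forests for matrices, and so reduce the closure problem for one-counter languages to the theorem considered here. These forests are applied to finite monoids in~\cite{Finite}. The closest recent work in method is that of Guttenberg et al.~\cite{GLSW}, who use exterior algebra and Ramsey's theorem to prove finiteness criteria for quotients of matrix semigroups.

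\paragraph{Origins of the Method}
Several of our ingredients are borrowed. The treatment of a single matrix, and the idea of accumulating closures of cyclic groups, come from~\cite{DJK}. Taking an irreducible product of maximal dimension is a classical device~\cite[Sec.~7.5]{Humphreys}, also used in~\cite{DJK,HOPW18}. Bounding the roots of unity that arise from eigenvalues goes back to Schur, and torsion-freeness of the eigenvalue group is Borel's notion of neatness~\cite[Sec.~17]{Borel}. Step~2 is a coordinate form of the Rees-matrix structure of linear semigroups, developed by Okni\'nski~\cite{Okninski}, and it plays the role of the pseudo-inverses in~\cite{HOPW18}. Colouring the factors of a word is a standard use of Ramsey's theorem. What we believe to be new is the colouring in Step~3, which replaces both the exterior algebra and the rank induction, and the short route from it and Step~1 to the full theorem.

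\section{Two Illustrative Examples}

The first example shows what the algorithm does. Write $E_{ij}$ for the matrix units, and let $s=E_{12}$ and $t=2E_{21}$ in $M_2(\Q)$. Since $s^2=t^2=0$, nothing is gained by taking powers of the generators. The powers of $st=2E_{11}$, however, are dense in the line $\Cx E_{11}$. Multiplying this line by $t$ on the left and by $s$ on the right produces the other three coordinate axes. The union of the four axes is closed under multiplication, so it equals $\Zcl{\Gen{s,t}}$.

The second example shows how long products are shortened. Let $\Gamma$ be a monoid of matrices that contains $e=E_{11}$. Let $x,w,y\in\Gamma$, where $x$ and $y$ have rank one, $x_{11}y_{11}\neq0$, and $xwy\neq0$. From $x_{ij}=x_{i1}x_{1j}/x_{11}$ and the same identity for $y$ we get
\[
 xwy=x(\gamma e)y,\qquad\text{where }\gamma=\frac{(xwy)_{11}}{x_{11}y_{11}}.
\]
The nonzero top-left entries of matrices in $\Gamma$ form a semigroup, since $(uev)_{11}=u_{11}v_{11}$. This semigroup is either a finite group or is dense in $\Cx$. In both cases $\gamma e\in\Zcl{e\Gamma e}$. Thus $w$, however long a product it may be, has been replaced by one matrix from a fixed set. Section~\ref{sec:semigroup} carries this out in every rank.

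\section{Mathematical Background}\label{sec:background}

\subsection{Semigroups and Colourings}
For a set of matrices $A$ we write $\Gen A$ for the semigroup that it generates, $A^k$ for the set of products of $k$ of its elements, and $A^*=\Gen A\cup\{I\}$. For one matrix we write $a^*=\{a^k:k\geq0\}$.

We use the following case of Ramsey's theorem~\cite{Ramsey}. For every $p$ there is an $\ell$ such that, whenever the two-element subsets of $\{0,\dots,\ell\}$ are coloured with $p$ colours, there are five numbers all of whose two-element subsets have the same colour.

\subsection{Algebraic Geometry}
All topological terms refer to the Zariski topology over $\Cx$, and subsets of $\Cx^m$ carry the induced topology. We need the following standard facts~\cite{CLO,Humphreys,Springer}.
\begin{enumerate}
\item[(G1)] Every subset of $\Cx^m$ is Noetherian. That is, descending chains of closed subsets stabilise, and every family of open subsets has a finite subfamily with the same union. Such a set is the union of finitely many irreducible components. Two nonempty open subsets of an irreducible set intersect. A proper closed subset of an irreducible variety has smaller dimension.
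\item[(G2)] Polynomial maps are continuous and preserve irreducibility. For sets of matrices we have $\Zcl X\cdot\Zcl Y\subseteq\Zcl{XY}$, and $XY$ is irreducible if $X$ and $Y$ are. The condition $\rk x\geq r$ is open.
\item[(G3)] The identity component $G^\circ$ of a closed subgroup $G\subseteq\GL_r(\Cx)$ is an irreducible open subgroup of finite index. For $N\geq1$ the set $\{g^N:g\in G^\circ\}$ is dense in $G^\circ$, because the differential of $g\mapsto g^N$ at $I$ is multiplication by $N$ and is therefore surjective.
\item[(G4)] (Noether normalisation.) If $X\subseteq\Cx^m$ is an irreducible variety of dimension $d$ defined over $\Qbar$, then there is a surjective polynomial map $\pi:X\to\Cx^d$ such that each coordinate function on $X$ satisfies a monic equation with coefficients in $\Qbar[\pi_1,\dots,\pi_d]$.
\end{enumerate}

\subsection{Computing with Constructible Sets}
A \emph{constructible set} is a finite Boolean combination of zero sets of polynomials. As in~\cite{HOPW18}, these polynomials always have algebraic coefficients. By elimination theory~\cite{BW,CLO}, one can decide inclusion between constructible sets, and one can compute their closures, their vanishing ideals, and their images and preimages under polynomial maps with algebraic coefficients. In particular the product $XY$ of two constructible sets of matrices is constructible and computable. We also use the following result.

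\begin{theorem}[Masser~\cite{Masser}]\label{thm:masser}
Given nonzero $\lambda_1,\dots,\lambda_s\in\Qbar$, one can compute a finite generating set of the group $\{v\in\Z^s:\lambda_1^{v_1}\cdots\lambda_s^{v_s}=1\}$.
\end{theorem}

\section{Algebraic Invariants for Affine Programs}

We first recall from~\cite{HOPW18} how program invariants reduce to the main theorem. An \emph{affine program} is a finite directed graph on a set $Q$ of locations, with an initial location $q_0$, whose edges are labelled by affine maps $\Q^n\to\Q^n$. Let $S_q$ be the set of vectors obtained from $0$ by applying in turn the labels of a path from $q_0$ to $q$. The strongest polynomial invariant at $q$ is given by the ideal of real polynomials that vanish on $S_q$.

\begin{theorem}[\cite{HOPW18}]\label{thm:programs}
Given an affine program and a location $q$, one can compute generators of the ideal of real polynomials that vanish on $S_q$.
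\end{theorem}
\begin{proof}
Let $\iota_q(x)\in(\Cx^{n+1})^Q$ be the vector whose $q$-th block is $(x,1)$ and whose other blocks vanish. To an edge from $p$ to $q$ with label $x\mapsto Bx+b$ associate the matrix whose only nonzero block is $\left(\begin{smallmatrix}B&b\\0&1\end{smallmatrix}\right)$, in position $(q,p)$. It sends $\iota_p(x)$ to $\iota_q(Bx+b)$, and $\iota_{p'}(x)$ to $0$ for $p'\neq p$. If $A$ is the set of these matrices and $v=\iota_{q_0}(0)$, then $A^*v\setminus\{0\}=\bigcup_q\iota_q(S_q)$.

The maps $\iota_q$ are isomorphisms onto disjoint affine subspaces that avoid $0$, so $\Zcl{S_q}=\iota_q^{-1}(\Zcl{A^*v})$. Now $\Zcl{A^*v}$ is the closure of $\Zcl{A^*}\,v$, which is computable by Theorem~\ref{thm:main} below. Since $S_q\subseteq\R^n$, the real and imaginary parts of a set of generators of the vanishing ideal of $\Zcl{S_q}$ generate the required ideal.
\end{proof}

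\section{Zariski Closure of a Semigroup of Invertible Matrices}\label{sec:group}

We begin with the powers of one matrix, which need not be invertible.

\begin{lemma}\label{lem:cyclic}
Given $a\in M_n(\Qbar)$, one can compute $\Zcl{a^*}$. If $a$ is invertible and its eigenvalues generate a torsion-free group, then $a^*$ is irreducible.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_s$ be the nonzero eigenvalues of $a$, and let $\Lambda$ be the multiplicative group they generate. Put $k_0=0$ if $a$ is invertible and $k_0=n$ otherwise. The Jordan form of $a$ yields a polynomial map $P$ with $a^k=P(k,\lambda_1^k,\dots,\lambda_s^k)$ for all $k\geq k_0$. Let $Z=\{(k,\lambda_1^k,\dots,\lambda_s^k):k\geq k_0\}$.

The sequences $(k^j\mu^k)_{k\geq k_0}$, for $j\geq0$ and $\mu\in\Lambda$, are linearly independent. Hence the vanishing ideal of $Z$ is the kernel of the homomorphism
\[
 \Cx[t,z_1,\dots,z_s]\longrightarrow\Cx[t][\Lambda],\qquad t\mapsto t,\quad z_i\mapsto[\lambda_i],
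\]
into the group ring of $\Lambda$ over $\Cx[t]$. This group ring is $\Cx[t,z_1^{\pm1},\dots,z_s^{\pm1}]/(z^v-1:v\in V)$, where $V$ is the generating set from Theorem~\ref{thm:masser}. So the kernel is computable by elimination, and hence so is $\Zcl{a^*}=\{a^k:k<k_0\}\cup\Zcl{P(\Zcl Z)}$.

If $\Lambda$ is torsion-free then it is free abelian, and its group ring is a domain. The kernel is then prime, so $Z$ is irreducible. For invertible $a$ it follows that $a^*=P(Z)$ is irreducible.
\end{proof}

For $h\geq1$ define the field
\[
 \K_h=\{\alpha\in\Qbar:\sigma^h(\alpha)=\alpha\text{ for every automorphism $\sigma$ of }\Qbar\}.
\]
If $D!$ divides $h$ then $\K_h$ contains every algebraic number of degree at most $D$, since automorphisms permute the conjugates of such a number. For Theorem~\ref{thm:programs} the field $\K_1=\Q$ is enough. The larger fields serve to handle general constructible sets.

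\begin{lemma}\label{lem:exponent}
For all $h,r\geq1$ there is an $N\geq1$ such that $(g^N)^*$ is irreducible for every $g\in\GL_r(\K_h)$.
\end{lemma}
\begin{proof}
Put $j=h\cdot r!$ and $N=(2^j-1)(3^j-1)$. For every automorphism $\sigma$, the map $\sigma^h$ permutes the eigenvalues of $g$, so $\sigma^j$ fixes them. Thus the group $\Lambda$ that they generate lies in $\K_j$.

If $\zeta\in\K_j$ is a root of unity of order coprime to $p$, then some $\sigma$ sends $\zeta$ to $\zeta^p$, and so $\zeta=\sigma^j(\zeta)=\zeta^{p^j}$. Every root of unity is the product of two of its powers, one of odd order and one of order a power of two. Taking $p=2$ for the first and $p=3$ for the second shows that $\zeta^N=1$ for all roots of unity $\zeta\in\K_j$. Hence the group $\{\lambda^N:\lambda\in\Lambda\}$, which is generated by the eigenvalues of $g^N$, is torsion-free. Now apply Lemma~\ref{lem:cyclic}.
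\end{proof}

\begin{proposition}\label{prop:group}
Let $\Delta$ be a nonempty subsemigroup of $\GL_r(\K_h)$ and let $G$ be its closure in $\GL_r(\Cx)$. Then $G$ is a group, and $g_1^*\cdots g_m^*$ is dense in $G$ for some $g_1,\dots,g_m\in\Delta$.
\end{proposition}
\begin{proof}
In this proof closures are taken in $\GL_r(\Cx)$. By (G2), $G$ is a semigroup. For $g\in G$ the chain of closed sets $G\supseteq gG\supseteq g^2G\supseteq\cdots$ stabilises, so $gG=G$. Hence $G$ contains $I$ and $g^{-1}$, and is a group.

Take $N$ from Lemma~\ref{lem:exponent}. The sets $\Zcl{(g_1^N)^*\cdots(g_k^N)^*}$, with $g_1,\dots,g_k\in\Delta$, are irreducible and contain $I$. Choose one of them, $H$, of maximal dimension. For $g\in\Delta$ the set $\Zcl{H(g^N)^*}$ has the same form and contains $H$, so it equals $H$. Thus the closed condition $g^N\in H$ holds on $\Delta$, and therefore on $G$. By (G3), $G^\circ\subseteq H$.

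Each of the finitely many cosets of $G^\circ$ is open in $G$ and so meets $\Delta$. If $t_1,\dots,t_l\in\Delta$ represent the cosets, then
$G=\bigcup_i t_iG^\circ\subseteq\Zcl{t_1^*\cdots t_l^*\,g_1^*\cdots g_k^*}\subseteq G$.
\end{proof}

\section{Zariski Closure of a Matrix Semigroup}\label{sec:semigroup}

Let $\Gamma$ be any submonoid of $M_n(\K_h)$, and write $\Gamma_r$ for its set of elements of rank $r$. For $e\in\Gamma_r$ define
\[
 T_e=e\Gamma e\cap\Gamma_r
 \qquad\text{and}\qquad
 U_e=\{x\in\Gamma_r: ex\in\Gamma_r\text{ and }xe\in\Gamma_r\}.
\]
The set $U_e$ is open in $\Gamma_r$, since the ranks of $ex$ and $xe$ cannot exceed $r$.

\subsection{The Group Attached to an Element}

\begin{proposition}\label{prop:local}
Let $e\in\Gamma_r$.
\begin{enumerate}
\item[(i)] There are $f_1,\dots,f_m\in\Gamma$ such that $T_e\subseteq\Zcl{f_1^*\cdots f_m^*}$.
\item[(ii)] If $x,y\in U_e$, $w\in\Gamma$, and $xwy\in\Gamma_r$, then $xwy\in x\,\Zcl{T_e}\,y$.
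\end{enumerate}
\end{proposition}
\begin{proof}
The case $r=0$ is trivial. Otherwise factor $e=bc$ over $\K_h$, where $b$ is $n\times r$, $c$ is $r\times n$, and both have rank $r$. The set
\[
 \Delta=c\,\Gamma b\cap\GL_r(\K_h)
\]
is a semigroup, because $(cxb)(cyb)=c(xey)b$. Since $\rk(exe)=\rk(cxb)$, we have $T_e=b\Delta c$. Let $G$ be the closure of $\Delta$ in $\GL_r(\Cx)$.

(i) We may assume that $\Delta$ is nonempty. Let $g_i=cx_ib$, with $x_i\in\Gamma$, be the elements given by Proposition~\ref{prop:group}. As $bg_i=(ex_i)b$, we get
\[
 T_e\subseteq\Zcl{b\,g_1^*\cdots g_m^*\,c}=\Zcl{(ex_1)^*\cdots(ex_m)^*\,e}\subseteq\Zcl{(ex_1)^*\cdots(ex_m)^*\,e^*}.
\]

(ii) Since $x\in U_e$, the map $c$ is injective on $\im x$, and $\im(xb)=\im x$. Hence $cxb\in\Delta$. Moreover
\[
 x=xb\,(cxb)^{-1}cx,
\]
because both sides have their columns in $\im x$ and they agree after left multiplication by $c$. The same holds for $y$. Substituting these two identities gives
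\[
 xwy=x\,(bgc)\,y,\qquad\text{where }g=(cxb)^{-1}(cxwyb)(cyb)^{-1}.
\]
As $xwy$ has rank $r$, the matrix $g$ is invertible, and so $cxwyb\in\Delta$. By Proposition~\ref{prop:group}, $G$ is a group, so $g\in G$. By continuity, $bgc\in\Zcl{b\Delta c}=\Zcl{T_e}$.
\end{proof}

\subsection{Shortening Long Products}

\begin{proposition}\label{prop:ramsey}
There are a finite set $F\subseteq\Gamma$ and an integer $\ell$ with the following property. In every product $a_1\cdots a_\ell$ of elements of $\Gamma$, some block of at least two consecutive factors can be replaced by one element of $\bigcup_{e\in F}\Zcl{T_e}$ without changing the value of the product.
\end{proposition}
\begin{proof}
By (G1), for each $r$ there is a finite set $F_r\subseteq\Gamma_r$ such that
\begin{equation}\label{eq:cover}
 \bigcup_{e\in F_r}U_e=\bigcup_{e\in\Gamma_r}U_e .
\end{equation}
Put $F=F_0\cup\dots\cup F_n$. Let $\mathcal C$ be the finite family consisting of the sets $U_e$, for $e\in F$, and the irreducible components of $\Gamma_0,\dots,\Gamma_n$. The \emph{colour} of an element of $\Gamma$ is the set of members of $\mathcal C$ that contain it. Take $\ell$ from Ramsey's theorem for $2^{|\mathcal C|}$ colours.

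Given $a_1,\dots,a_\ell\in\Gamma$, assign to each pair $i<j$ in $\{0,\dots,\ell\}$ the colour of $a_{i+1}\cdots a_j$. Five indices whose pairs have the same colour delimit four adjacent nonempty blocks. Let $u_1,u_2,u_3,u_4$ be the products of these blocks. All the products $u_i\cdots u_j$, for $1\leq i\leq j\leq4$, have the same colour. In particular they all lie in one irreducible component $Y$ of one $\Gamma_r$. The two sets
\[
 \{z\in Y: zu_2\in\Gamma_r\}\qquad\text{and}\qquad\{z\in Y:u_2z\in\Gamma_r\}
\]
are open in $Y$, and they contain $u_1$ and $u_3$ respectively. They therefore have a common point $z$, and $u_2\in U_z$. By~\eqref{eq:cover}, $u_2\in U_e$ for some $e\in F_r$. Since $u_1$ and $u_4$ have the same colour as $u_2$, they also lie in $U_e$. Proposition~\ref{prop:local}(ii) now gives $u_1(u_2u_3)u_4\in u_1\Zcl{T_e}\,u_4$, so the block $u_2u_3$ can be replaced.
\end{proof}

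\begin{theorem}\label{thm:bounded}
Let $A$ be any subset of $M_n(\K_h)$ that contains $I$. Then there are $f_1,\dots,f_m\in A^*$ and an integer $k$ such that $(Af_1^*\cdots f_m^*)^k$ is dense in $A^*$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:ramsey} to $\Gamma=A^*$, and put $B=A\cup\bigcup_{e\in F}T_e$. Then $I\in B\subseteq\Gamma$. Every element of $B^\ell$ is a product of at most $\ell-1$ elements of $\Zcl B$, so $B^\ell\subseteq\Zcl{B^{\ell-1}}$. By (G2), the set $\Zcl{B^{\ell-1}}$ is therefore stable under right multiplication by $B$. As it contains $I$, it contains $A^*$.

Let $f_1,\dots,f_m$ be the concatenation of the lists given by Proposition~\ref{prop:local}(i) for the elements $e\in F$. Then $B\subseteq\Zcl{Af_1^*\cdots f_m^*}$, so we can take $k=\ell-1$.
\end{proof}

\subsection{Computing the Closure}

The next lemma lets us apply Theorem~\ref{thm:bounded} to constructible sets. It is obvious for finite sets.

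\begin{lemma}\label{lem:dense}
If $A\subseteq M_n(\Cx)$ is constructible, then $A\cap M_n(\K_h)$ is dense in $A$ for some $h$.
\end{lemma}
\begin{proof}
Each irreducible component $X$ of $\Zcl A$ is defined over $\Qbar$, and $A$ contains a nonempty open subset of $X$. So it suffices to find a dense set of points of $X$ whose coordinates are algebraic numbers of bounded degree.

Take $\pi:X\to\Cx^d$ from (G4). The set $\pi^{-1}(\Q^d)$ maps onto a dense subset of $\Cx^d$, so its closure has dimension $d$ and equals $X$. Suppose that the monic equations in (G4) have degree at most $D$ and are defined over the number field $L$. Then every coordinate of a point of $\pi^{-1}(\Q^d)$ has degree at most $D\,[L:\Q]$.
\end{proof}

\begin{theorem}[Main theorem of~\cite{HOPW18}]\label{thm:main}
There is an algorithm that takes a constructible set $A\subseteq M_n(\Cx)$ and returns $\Zcl{\Gen A}$.
\end{theorem}
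\begin{proof}
Let $p_1,p_2,\dots$ be an effective enumeration, with repetitions allowed, of the monoid $(A\cap M_n(\Qbar))^*$. Run the following procedure. Its steps are effective by Section~\ref{sec:background} and Lemma~\ref{lem:cyclic}.
\begin{center}
\fbox{\begin{tabular}{l}
$X:=\Zcl A\cup\{I\}$\\[3pt]
\textbf{for} $i=1,2,\dots$ \textbf{do}\\[3pt]
\qquad \textbf{if} $X\cdot X\subseteq X$ \textbf{then return} $\Zcl{A\cdot X}$\\[3pt]
\qquad $X:=\Zcl{X\cdot X\cdot\Zcl{p_i^*}}$
\end{tabular}}
\end{center}
The set $X$ is closed, never shrinks, and satisfies $A\cup\{I\}\subseteq X\subseteq\Zcl{A^*}$. Hence the test succeeds exactly when $X=\Zcl{A^*}$, and the output is then $\Zcl{AA^*}=\Zcl{\Gen A}$.

Suppose that the procedure never stops. Take $h$ from Lemma~\ref{lem:dense} and put $A_0=(A\cap M_n(\K_h))\cup\{I\}$. The closed monoid $\Zcl{A_0^*}$ contains $A$, so it equals $\Zcl{A^*}$. Apply Theorem~\ref{thm:bounded} to $A_0$ to obtain $f_1,\dots,f_m$ and $k$. Each $f_j$ occurs among the $p_i$, so at some stage $X$ contains $A_0\cup f_1^*\cup\dots\cup f_m^*$. After $t$ more rounds it contains every product of $2^t$ elements of this union. Once $2^t\geq k(m+1)$, it contains $(A_0f_1^*\cdots f_m^*)^k$. Then $X=\Zcl{A^*}$ and the test succeeds, a contradiction.
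\end{proof}

\begin{corollary}
Given a Boolean combination $A\subseteq M_n(\R)$ of real varieties defined by polynomials with real algebraic coefficients, one can compute the real Zariski closure of $\Gen A$.
\end{corollary}
\begin{proof}
The set $A$ is a finite union of coordinate projections of real varieties. The vanishing ideal of a real variety is computable~\cite{BN}, so elimination yields the complex closure $\Zcl A$. Theorem~\ref{thm:main}, applied to $\Zcl A$, returns $\Zcl{\Gen A}$. The real closure is the set of real points of this variety, which is defined by the real and imaginary parts of its equations.
\end{proof}

\section{Conclusion}

The closure of a matrix semigroup is reached by multiplication together with finitely many accelerations of single products. When $A\subseteq M_n(\Qbar)$ is finite, Theorem~\ref{thm:bounded} says more simply that $A^*$ has a dense subset of the form $f_1^*\cdots f_m^*$, since $A$ itself is contained in such a product. If every element of $A^*$ has only finitely many powers, then this subset is finite, and hence so is $A^*$. The argument thus also reproves the theorem of McNaughton and Zalcstein~\cite{MZ} for matrices with algebraic entries.

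Like the proof in~\cite{HOPW18}, ours comes with no complexity bound. A bound on the lengths of the products $f_j$, and on the integers $m$ and $k$ in Theorem~\ref{thm:bounded}, would bound the number of rounds of the algorithm for finite $A$ when products are enumerated in order of length.

\begin{thebibliography}{99}\small

\bibitem{Finite} R.~Ait El Manssour, R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell. Revisiting finiteness of matrix monoids. In \emph{ICALP}, 2026. arXiv:2611.26143.

\bibitem{VASS} R.~Ait El Manssour, M.~Naraghi, M.~Shirmohammadi, and J.~Worrell. Algebraic closure of matrix sets recognized by 1-VASS. arXiv:2507.09373, 2025.

\bibitem{BFLS} S.~Bardin, A.~Finkel, J.~Leroux, and Ph.~Schnoebelen. Flat acceleration in symbolic model checking. In \emph{ATVA}, 2005.

\bibitem{BN} E.~Becker and R.~Neuhaus. Computation of real radicals of polynomial ideals. In \emph{Computational Algebraic Geometry}. Birkh\"auser, 1993.

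\bibitem{BW} T.~Becker and V.~Weispfenning. \emph{Gr\"obner Bases}. Springer, 1993.

\bibitem{BS} J.~P. Bell and D.~Smertnig. Computing the linear hull: Deciding Deterministic? and Unambiguous? for weighted automata over fields. In \emph{LICS}, 2023. arXiv:2209.02260.

\bibitem{Borel} A.~Borel. \emph{Introduction aux groupes arithm\'etiques}. Hermann, 1969.

\bibitem{CLO} D.~Cox, J.~Little, and D.~O'Shea. \emph{Ideals, Varieties, and Algorithms}. Springer, 4th edition, 2015.

\bibitem{DJK} H.~Derksen, E.~Jeandel, and P.~Koiran. Quantum automata and algebraic groups. \emph{J. Symbolic Comput.}, 39:357--371, 2005.

\bibitem{deGraaf} W.~A. de Graaf. Computing the Zariski closure of a finitely generated matrix group. arXiv:2505.02577, 2025.

\bibitem{GLSW} R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell. Burnside problems for matrix semigroup quotients with applications to border complexity. arXiv:2611.26102, 2026.

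\bibitem{HOPW18} E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell. Polynomial invariants for affine programs. In \emph{LICS}, pages 530--539, 2018. arXiv:1802.01810.

\bibitem{HOPW23} E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell. On strongest algebraic program invariants. \emph{J. ACM}, 70(5), Article 29, 2023.

\bibitem{Humphreys} J.~E. Humphreys. \emph{Linear Algebraic Groups}. Springer, 1975.

\bibitem{Karr} M.~Karr. Affine relationships among variables of a program. \emph{Acta Inform.}, 6:133--151, 1976.

\bibitem{Masser} D.~W. Masser. Linear relations on algebraic groups. In \emph{New Advances in Transcendence Theory}, pages 248--262. Cambridge University Press, 1988.

\bibitem{MZ} R.~McNaughton and Y.~Zalcstein. The Burnside problem for semigroups. \emph{J. Algebra}, 34:292--299, 1975.

\bibitem{MOS} M.~M\"uller-Olm and H.~Seidl. A note on Karr's algorithm. In \emph{ICALP}, 2004.

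\bibitem{Nosan} K.~Nosan, A.~Pouly, S.~Schmitz, M.~Shirmohammadi, and J.~Worrell. On the computation of the Zariski closure of finitely generated groups of matrices. In \emph{ISSAC}, 2022. arXiv:2106.01853.

\bibitem{Okninski} J.~Okni\'nski. \emph{Semigroups of Matrices}. World Scientific, 1998.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.}, 30:264--286, 1930.

\bibitem{Springer} T.~A. Springer. \emph{Linear Algebraic Groups}. Birkh\"auser, 2nd edition, 1998.

\end{thebibliography}
\end{document}
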